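\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\add}{\opname{add}}
\newcommand{\coh}{\opname{coh}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\rank}{\opname{rank}}
\newcommand{\rk}{\opname{rk}}
\newcommand{\go}{\opname{G_0}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
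\newcommand{\mo}{\mathcal{O}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\der}{\mathcal{D}^b}
\newcommand{\Tcan}{T_{\mathrm{can}}}

\begin{document}

\title[Connectedness of cluster-tilting graphs]{A short proof that cluster-tilting graphs of hereditary categories are connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mh$ be a hereditary abelian category with tilting objects over an algebraically closed field. Fu and Geng showed that the cluster-tilting graph of $\mh$ is connected, and hence that the tilting graph is connected when $\mh$ has no nonzero projective objects. We give a short proof of their theorem. It rests on one elementary fact: an exceptional object $E$ with a nonzero proper rigid subobject has an exceptional proper subobject or proper quotient $F$ such that $E\oplus F$ is rigid. This fact applies to modules and to coherent sheaves alike, whatever the representation type.
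\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mh$ be a hereditary abelian category over an algebraically closed field $k$. An object $T$ of $\mh$ is \emph{rigid} if $\Ext^1(T,T)=0$, and \emph{exceptional} if it is also indecomposable. A rigid object $T$ is \emph{tilting} if $\Hom(T,X)=0=\Ext^1(T,X)$ forces $X=0$. Up to derived equivalence, the connected categories with tilting objects form two families~\cite{H01}: the module categories $\mod H$ of finite dimensional hereditary algebras, and the categories $\coh\X$ of coherent sheaves on weighted projective lines.

The basic tilting objects of $\mh$ are the vertices of the \emph{tilting graph}, in which an edge records the replacement of one indecomposable summand. Happel and Unger~\cite{HU} conjectured that the absence of nonzero projective objects makes this graph connected, and they proved this when $\mh$ is derived equivalent to a hereditary algebra. Barot, Kussin and Lenzing~\cite{BKL} treated weighted projective lines of tubular type. The general statement is due to Fu and Geng.

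\begin{theorem}[{\cite[Theorem 1.1]{FG}}]\label{t:tilting}
If a hereditary abelian category has tilting objects and no nonzero projective objects, then its tilting graph is connected.
\end{theorem}

The hypothesis on projectives disappears on passing to the cluster category $\mc(\mh)$. Write $\mg(\mh)$ for the \emph{cluster-tilting graph} of $\mc(\mh)$, recalled in Section~\ref{ss:cluster}. Theorem~\ref{t:tilting} is a special case of the main theorem of~\cite{FG}.

\begin{theorem}[{\cite[Theorem 1.2]{FG}}]\label{t:main}
For every hereditary abelian category $\mh$ with tilting objects, the graph $\mg(\mh)$ is connected.
\end{theorem}

For $\mh=\mod H$ this goes back to~\cite{BMRRT}, and Hubery~\cite{Hub} gave another proof, valid for hereditary artin algebras. For weight type $(2,2,n)$ there is a proof by a geometric model~\cite{CZ}. The argument in~\cite{FG} is the only one we know that covers wild weighted projective lines. It has two parts. The \emph{reduction} handles cluster-tilting objects with a common summand by induction, using theorems of Iyama--Yoshino~\cite{IY} and Amiot--Oppermann~\cite{AO}. \emph{Reachability} joins any two indecomposable rigid objects by a chain in which consecutive terms have a rigid direct sum. For modules, reachability is deduced from Unger's theorem on the complex of tilting modules~\cite{U}. For sheaves, it is deduced from H\"ubner's theorem on perpendicular categories~\cite{Hu}, almost split sequences, and the shapes of the Auslander--Reiten components~\cite{GL1,LP}.

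The purpose of this paper is to prove Theorem~\ref{t:main} without any of these tools. We keep the two-part plan of Fu and Geng. Both cases of reachability now come from the following descent property (Proposition~\ref{p:descent}), which holds in any hereditary abelian category and takes two paragraphs to prove.
\begin{quote}
\emph{If an exceptional object $E$ has a nonzero proper rigid subobject, then it has an exceptional proper subobject or proper quotient $F$ such that $E\oplus F$ is rigid.}
\end{quote}
Every nonzero module contains a simple module and every nonzero vector bundle contains a line bundle, and these subobjects are rigid. So descent leads to simple modules in one case and to line bundles in the other. The reduction is done with one adjoint functor and a count of neighbours. Like~\cite{FG}, we use Happel's classification, the Happel--Ringel lemma, and the basic properties of cluster categories and of $\coh\X$. We assume no earlier case of Theorem~\ref{t:main}.

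Several ideas come from earlier work. The induction on the rank of a bundle $E$, the use of an object of $E^\perp$ cogenerated by $E$, and the passage to a cokernel of finite length when the rank fails to drop all appear in~\cite[Section 5]{FG}. For modules, the closest argument is Hubery's~\cite{Hub}. He reduces to perpendicular categories, and he lowers a numerical measure by passing to a Bongartz complement or its dual. Descent is also akin to Schofield induction (see~\cite{Ri} for modules and~\cite{KM} for sheaves), which we do not use. Our reduction is an elementary instance of silting reduction~\cite{AI}; compare~\cite{DF}. What we add is the descent property in this generality, its direct proof, and the resulting short route to the theorem.

Section~\ref{s:prelim} collects the background, and Section~\ref{s:reduction} contains the reduction. Section~\ref{s:descent} proves the descent property and applies it to modules. Section~\ref{s:sheaves} applies it to sheaves. The two theorems are deduced in Section~\ref{s:proof}.

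\subsection*{Conventions}
The field $k$ is algebraically closed and $\D=\Hom_k(-,k)$. A \emph{hereditary category} is a hereditary abelian $k$-category whose $\Hom$ and $\Ext^1$ spaces are finite dimensional. Objects are taken up to isomorphism. We write $|M|$ for the number of distinct indecomposable summands of $M$, $\go(\mh)$ for the Grothendieck group, and $\Sigma$ for the suspension. A subobject or quotient is \emph{proper} if the structure morphism is not an isomorphism.

\section{Rigid objects and cluster categories}\label{s:prelim}

\subsection{Exceptional objects}
Let $\mh$ be a hereditary category. Since $\Ext^2$ vanishes, $\Ext^1(Z,-)$ sends epimorphisms to surjections and $\Ext^1(-,Z)$ sends monomorphisms to surjections. In particular, if $E$ is rigid, then
\begin{equation}\label{e:subquot}
\begin{aligned}
\Ext^1(Y,E)&=0&&\text{for every subobject $Y$ of $E^m$,}\\
\Ext^1(E,Y)&=0&&\text{for every quotient $Y$ of $E^m$.}
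\end{aligned}
\end{equation}
The next lemma is due to Happel and Ringel. Their proof uses only heredity and the Krull--Schmidt property.

\begin{lemma}[{\cite[Lemma 4.1]{HRin}}]\label{l:HR}
Let $X,Y\in\mh$ be indecomposable with $\Ext^1(Y,X)=0$. Then every nonzero morphism $X\to Y$ is a monomorphism or an epimorphism.
\end{lemma}

It follows that an exceptional object $E$ has $\End(E)=k$. Hence $\Hom(E,U)=0$ for every proper subobject $U$ of $E$. Put
\[
E^\perp=\{Y\in\mh\mid \Hom(E,Y)=0=\Ext^1(E,Y)\}.
\]
This is an exact abelian subcategory closed under extensions~\cite{GL91}. So it is a hereditary category, and its $\Hom$ and $\Ext^1$ spaces are those of $\mh$. We will use Bongartz's universal extension~\cite{Bo} twice.

\begin{lemma}\label{l:Bongartz}
Let $E$ be exceptional and let $U$ be rigid with $\Hom(E,U)=0=\Ext^1(U,E)$. Then there is an exact sequence
\[
0\to U\to B\to E^a\to 0
\]
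such that $B\in E^\perp$ and $B\oplus E$ is rigid.
\end{lemma}

\begin{proof}
Take the extension given by a basis of $\Ext^1(E,U)$. Its connecting map $\Hom(E,E^a)\to\Ext^1(E,U)$ is bijective, so $B\in E^\perp$. The functor $\Ext^1(U,-)$ vanishes on $U$ and $E$, hence on $B$. Thus $\Ext^1(-,B\oplus E)$ vanishes on $U$ and $E$, hence on $B$.
\end{proof}

\subsection{Cluster categories and their graphs}\label{ss:cluster}
Suppose now that $\mh$ has tilting objects. Then $\go(\mh)$ is free of some finite rank $n$, and a rigid object $T$ is tilting if and only if $|T|=n$; see~\cite{HRS} and~\cite[Proposition 1.7]{HR}.

\begin{theorem}[{\cite[Theorem 3.1]{H01}}]\label{t:Happel}
A connected hereditary category with tilting objects is derived equivalent to $\mod H$ for a finite dimensional hereditary algebra $H$, or to $\coh\X$ for a weighted projective line $\X$.
\end{theorem}

Let $\tau$ be the Auslander--Reiten translation of $\der(\mh)$. The \emph{cluster category} is the triangulated orbit category $\mc(\mh)=\der(\mh)/\tau^{-1}\Sigma$~\cite{BMRRT,K}. An object $T$ of $\mc(\mh)$ is \emph{cluster-tilting} if the objects $X$ with $\Ext^1_{\mc(\mh)}(T,X)=0$ are exactly those of $\add T$. The vertices of $\mg(\mh)$ are the basic cluster-tilting objects. Two of them are adjacent when they differ in exactly one indecomposable summand.

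Let $\mf(\mh)\subseteq\der(\mh)$ consist of the objects $M\oplus\Sigma P$ with $M,P\in\mh$ and $P$ projective. Every object of $\der(\mh)$ is a direct sum of shifts of objects of $\mh$, so
\begin{equation}\label{e:F}
\mf(\mh)=\{X\mid \Hom(X,\Sigma^iN)=0\text{ for all }N\in\mh\text{ and }i\neq0,1\}.
\end{equation}
Call $X=M\oplus\Sigma P$ \emph{rigid} if $\Hom(X,\Sigma X)=0$. This means that $M$ is rigid and $\Hom(P,M)=0$.

The following facts are standard. See~\cite{BMRRT} for module categories, \cite[Proposition 3.4]{BMRRT} and~\cite[Section 3]{HU} for categories without projectives, and~\cite[Propositions 2.3, 2.6 and 2.7]{Zhu} for (2)--(4) in general.

\begin{proposition}\label{p:cluster}
Let $\mh$ be a hereditary category with tilting objects, and let $n=\rank\go(\mh)$.
\begin{enumerate}
\item The projection $\der(\mh)\to\mc(\mh)$ induces a bijection from the objects of $\mf(\mh)$ to those of $\mc(\mh)$. It respects direct sums, and rigid objects correspond to rigid objects.
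\item A rigid object $T$ of $\mc(\mh)$ is cluster-tilting if and only if $|T|=n$. Every rigid object is a summand of a cluster-tilting object.
\item A basic rigid object $T$ with $|T|=n-1$ is a summand of exactly two basic cluster-tilting objects.
\item Derived equivalent categories have equivalent cluster categories, and hence isomorphic cluster-tilting graphs.
\end{enumerate}
\end{proposition}

We use (1) to identify objects of $\mc(\mh)$ with objects of $\mf(\mh)$. For an indecomposable rigid object $X$, let $\mg_X(\mh)$ be the full subgraph of $\mg(\mh)$ on the vertices that have $X$ as a summand. By (3), each vertex has exactly $n$ neighbours in $\mg(\mh)$, and each vertex of $\mg_X(\mh)$ has exactly $n-1$ neighbours in $\mg_X(\mh)$.

\section{Reduction to perpendicular categories}\label{s:reduction}

In this section $\mh$ is $\mod H$ or $\coh\X$, $n=\rank\go(\mh)$, and $E\in\mh$ is exceptional. The first lemma is known~\cite{GL91,HR}; we include the short proof.

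\begin{lemma}\label{l:perp}
The category $E^\perp$ has a tilting object, and $\rank\go(E^\perp)=n-1$.
\end{lemma}

\begin{proof}
If $E=eH$ is a projective module, then $E^\perp=\mod H/HeH$ and the claim is clear. Otherwise $\mh$ has a tilting object $T$ with $\Hom(E,T)=0=\Ext^1(T,E)$. For modules take $T=H$. For sheaves take a sufficiently negative twist of the canonical tilting bundle; see (X2) in Section~\ref{ss:facts}. Let $0\to T\to B\to E^a\to0$ be the sequence of Lemma~\ref{l:Bongartz}. An object on which $\Hom(B\oplus E,-)$ and $\Ext^1(B\oplus E,-)$ vanish is also annihilated by $\Hom(T,-)$ and $\Ext^1(T,-)$, so it is zero. Thus $B\oplus E$ is tilting in $\mh$ and $B$ is tilting in $E^\perp$. Since $E\notin\add B$, we have $|B|=n-1$.
\end{proof}

\begin{proposition}\label{p:reduction}
If $\mg(E^\perp)$ is connected, then so is $\mg_E(\mh)$.
\end{proposition}

\begin{proof}
Identify $\der(E^\perp)$ with the full subcategory of those $Y\in\der(\mh)$ with $\Hom(\Sigma^iE,Y)=0$ for all $i$. For $X\in\der(\mh)$, complete the evaluation map to a triangle
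\begin{equation}\label{e:triangle}
E_X\to X\to \Phi X\to\Sigma E_X,\qquad E_X=\bigoplus_{i\in\Z}\Hom(\Sigma^iE,X)\otimes_k\Sigma^iE.
\end{equation}
Since $E$ is exceptional, $\Phi X$ lies in $\der(E^\perp)$, and
\[
\Hom(\Phi X,Y)\cong\Hom(X,Y)\qquad\text{for all }Y\in\der(E^\perp).
\]
So $\Phi$ is left adjoint to the inclusion. By~\eqref{e:F} it maps $\mf(\mh)$ into $\mf(E^\perp)$.

Let $\mz$ consist of the $X\in\mf(\mh)$ with $\Hom(X,\Sigma E)=0=\Hom(E,\Sigma X)$, and let $X,X'\in\mz$. Then $E_{X'}\in\add(E\oplus\Sigma E)$, so $\Hom(X,\Sigma^jE_{X'})=0$ for $j\geq1$. Applying $\Hom(X,-)$ to the triangle~\eqref{e:triangle} of $X'$ gives a surjection and an isomorphism
\begin{align}
\Hom(X,X')&\twoheadrightarrow\Hom(X,\Phi X')\cong\Hom(\Phi X,\Phi X'),\label{e:full}\\
\Hom(X,\Sigma X')&\cong\Hom(X,\Sigma\Phi X')\cong\Hom(\Phi X,\Sigma\Phi X').\label{e:ext}
\end{align}
If $X\in\mz$ is indecomposable and $X\not\cong E$, then $\Phi X\neq0$, for otherwise $X\cong E_X$ would be $\Sigma E$, which is not in $\mz$. By~\eqref{e:full}, $\End(\Phi X)$ is then a nonzero quotient of the local algebra $\End(X)$, so $\Phi X$ is indecomposable. If $X'$ is another such object and $\Phi X\cong\Phi X'$, lift a pair of inverse isomorphisms to $u\colon X\to X'$ and $v\colon X'\to X$. Then $vu$ is not nilpotent, so it is invertible and $X\cong X'$.

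Together with~\eqref{e:ext}, Lemma~\ref{l:perp} and Proposition~\ref{p:cluster}(2), this shows that $E\oplus T\mapsto\Phi T$ is an injective map of graphs $\mg_E(\mh)\to\mg(E^\perp)$. In both graphs every vertex has exactly $n-1$ neighbours. So the neighbours of a vertex map onto the neighbours of its image, and paths lift. By injectivity, a path between the images of two vertices lifts to a path between those vertices.
\end{proof}

\section{Descent and reachability for hereditary algebras}\label{s:descent}

\subsection{Descent}
The following is the main step of the paper. It does not require tilting objects.

\begin{proposition}\label{p:descent}
Let $E$ be an exceptional object of a hereditary category. Suppose that $E$ has a nonzero proper rigid subobject $U$. Then there is an exceptional object $F$ such that $E\oplus F$ is rigid and $F$ is a proper subobject or a proper quotient of $E$.
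\end{proposition}

\begin{proof}
We have $\Hom(E,U)=0$, and $\Ext^1(U,E)=0$ by~\eqref{e:subquot}. Let $0\to U\to B\to E^a\to0$ be the sequence of Lemma~\ref{l:Bongartz}. Since $\Ext^1(E^a,E)=0$, the inclusion $U\to E$ extends to $B$. Together with $B\to E^a$, this extension embeds $B$ in $E^{a+1}$. Let $S$ be an indecomposable summand of $B$. Then $S\in E^\perp$, the object $S\oplus E$ is rigid, and there is an exact sequence
\[
\xi\colon\quad 0\to S\to E^m\to Q\to0.
\]
Choose it with $m$ minimal. If $m=1$, take $F=S$.

Suppose that $m\geq2$. Let $f\colon S\to E$ and $g\colon E\to Q$ be the components of the two maps at the first copy of $E$. By minimality of $m$, the map $f$ is neither zero nor a monomorphism. So it is an epimorphism by Lemma~\ref{l:HR}, and
\[
f_*\colon\Ext^1(Q,S)\to\Ext^1(Q,E)
\]
is surjective. The exact sequence
\[
k=\End(S)\to\Ext^1(Q,S)\to\Ext^1(E^m,S)=0
\]
shows that $\xi$ spans $\Ext^1(Q,S)$. But $f_*\xi=0$, because $f$ extends to $E^m$. Therefore $\Ext^1(Q,E)=0$. As $Q$ is a quotient of $E^m$, we also get $\Ext^1(Q,Q)=0=\Ext^1(E,Q)$, so $E\oplus Q$ is rigid. The map $g$ is nonzero, since $\Hom(E,S)=0$. It is not a monomorphism, since its kernel is the kernel of the projection of $S$ to the other $m-1$ copies of $E$. Choose an indecomposable summand $F$ of $Q$ at which $g$ has a nonzero component $E\to F$. This component is not a monomorphism either, so Lemma~\ref{l:HR} makes $F$ a proper quotient of $E$.
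\end{proof}

\subsection{Reachability for modules}

\begin{definition}[\cite{FG}]
Let $X$ and $Y$ be indecomposable rigid objects of $\mc(\mh)$. We say that $Y$ is \emph{reachable} from $X$, and write $X\sim Y$, if there are indecomposable objects $X=X_0,X_1,\dots,X_s=Y$ such that every $X_{i-1}\oplus X_i$ is rigid.
\end{definition}

This is an equivalence relation.

\begin{proposition}\label{p:modules}
Let $H$ be a finite dimensional hereditary algebra with at least two simple modules. Then $X\sim Y$ for all indecomposable rigid objects $X,Y$ of $\mc(\mod H)$.
\end{proposition}

\begin{proof}
Simple $H$-modules are rigid, because the quiver of $H$ has no loops. By Proposition~\ref{p:descent} and induction on the length, every exceptional module is reachable from a simple module $S$. If $P$ is the projective cover of a different simple module, then $S\oplus\Sigma P$ is rigid. Finally, the remaining indecomposable rigid objects are the summands of $\Sigma H$, which is rigid and has $\Sigma P$ as a summand.
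\end{proof}

\section{Reachability for weighted projective lines}\label{s:sheaves}

\subsection{Basic facts on coherent sheaves}\label{ss:facts}
Let $\X$ be a weighted projective line with weights $p_1,\dots,p_t\geq1$, where $t\geq2$. Let $\mathbb{L}$ be the abelian group with generators $\vec x_1,\dots,\vec x_t$ and relations $p_1\vec x_1=\dots=p_t\vec x_t=:\vec c$. It acts on $\coh\X$ by twists $M\mapsto M(\vec x)$. The category $\coh\X$ has no nonzero projective objects. We need the following facts from~\cite{GL1}.

\begin{itemize}
\item[(X1)] An indecomposable sheaf is a vector bundle or has finite length. Subsheaves of vector bundles are vector bundles, and each vector bundle has a finite filtration by line bundles. The rank $\rk$ is additive on short exact sequences and vanishes exactly on sheaves of finite length. The line bundles, that is, the bundles of rank one, are the $\mo(\vec x)$ with $\vec x\in\mathbb{L}$.

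\item[(X2)] The translation $\tau$ is a twist, and $\D\Ext^1(M,M')\cong\Hom(M',\tau M)$. The bundle $\Tcan=\bigoplus_{0\leq\vec x\leq\vec c}\mo(\vec x)$ is tilting, and $\mo$ and the $\mo(\vec x_i)$ are among its summands. For any sheaf $M$ and any $\vec x$, we have $\Hom(M,\mo(\vec x-N\vec c))=0$ for $N\gg0$. By Serre duality, $T=\Tcan(-N\vec c)$ therefore satisfies $\Hom(M,T)=0=\Ext^1(T,M)$ for $N\gg0$.

\item[(X3)] If $E$ is a vector bundle and $V$ has finite length, then $\Ext^1(E,V)=0$. The sheaves of finite length form $\tau$-stable tubes $\mt_\mu$, indexed by $\mu\in\mathbb{P}^1(k)$. An indecomposable $V\in\mt_\mu$ is rigid if and only if its length is less than the rank of the tube. Equivalently, some simple object of $\mt_\mu$ is not a composition factor of $V$.

\item[(X4)] For each line bundle $L$ and each $\mu$, exactly one simple object $S\in\mt_\mu$ has $\Hom(L,S)\neq0$. Every simple sheaf occurs in this way.
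\end{itemize}

\begin{lemma}\label{l:torsion}
Let $V$ be an indecomposable sheaf of finite length.
\begin{enumerate}
\item If $V$ is rigid, then $L\oplus V$ is rigid for some line bundle $L$.
\item If $V$ is not rigid, then $\dim\Hom(E,V)\geq\rk E$ for every vector bundle $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (X3), the bifunctor $\Hom$ is exact when its first argument ranges over vector bundles and its second over sheaves of finite length. If $V\in\mt_\mu$ is rigid, then some simple $S\in\mt_\mu$ is not a composition factor of $\tau V$. Choose $L$ with $\Hom(L,S)\neq0$. By (X4) we have $\Hom(L,\tau V)=0$, so $\Ext^1(V,L)=0$. This proves (1). If $V$ is not rigid, then every simple object of $\mt_\mu$ occurs in $V$. So $\Hom(L,V)\neq0$ for every line bundle $L$, and (2) follows by filtering $E$.
\end{proof}

\subsection{Reachability for sheaves}

\begin{proposition}\label{p:sheaves}
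Every exceptional sheaf $E$ on $\X$ satisfies $E\sim\mo$.
\end{proposition}

\begin{proof}
Each $\mo(\vec x)\oplus\mo(\vec x+\vec x_i)$ is a summand of a twist of $\Tcan$, and so is rigid. Since the $\vec x_i$ generate $\mathbb{L}$, the claim holds for line bundles. By Lemma~\ref{l:torsion}(1) it holds in rank zero as well.

Let $\rk E\geq2$, and argue by induction on the rank. A line bundle contained in $E$ is a nonzero proper rigid subobject, so Proposition~\ref{p:descent} gives an exceptional sheaf $F$ with $E\sim F$. If $\rk F<\rk E$, we are done. A proper quotient of a vector bundle has smaller rank. So it remains to treat a proper subsheaf $F\subset E$ such that $E\oplus F$ is rigid and $V=E/F$ has finite length.

Here $\Hom(E,F)=0=\Ext^1(E,F)$, so $\Hom(E,V)\cong\End(E)=k$. Consider the exact sequence
\[
0\to\End(V)\to\Hom(E,V)\to\Hom(F,V)\to\Ext^1(V,V).
\]
Since $V\neq0$, the map $\End(V)\to\Hom(E,V)$ is bijective and $V$ is indecomposable. As $\dim\Hom(E,V)=1<\rk E$, Lemma~\ref{l:torsion}(2) shows that $V$ is rigid. Hence $\Hom(F,V)=0$, that is, $\Ext^1(\tau^{-1}V,F)=0$. By (X3), $F\oplus\tau^{-1}V$ is rigid. Thus $E\sim F\sim\tau^{-1}V\sim\mo$.
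\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsubsection*{Proof of Theorem~\ref{t:main}}
We use induction on $n=\rank\go(\mh)$, the case $\mh=0$ being trivial. If $\mh=\mh_1\times\mh_2$ with both factors nonzero, then both have tilting objects and smaller rank. In that case $\mg(\mh)$ is the Cartesian product of the connected graphs $\mg(\mh_1)$ and $\mg(\mh_2)$, so it is connected. By Theorem~\ref{t:Happel} and Proposition~\ref{p:cluster}(4), we may therefore assume that $\mh$ is $\mod H$ or $\coh\X$. If $n=1$, then $\mh\simeq\mod k$ and the graph is a single edge. Let $n\geq2$.

The subgraph $\mg_X(\mh)$ is connected for every indecomposable rigid object $X$ of $\mc(\mh)$. For $X\in\mh$, this follows from Lemma~\ref{l:perp}, the induction hypothesis and Proposition~\ref{p:reduction}. For $X=\Sigma P$, the autoequivalence $\Sigma$ of $\mc(\mh)$ identifies $\mg_X(\mh)$ with $\mg_P(\mh)$.

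If $X$ and $Y$ are indecomposable and $X\oplus Y$ is rigid, then $\mg_X(\mh)$ and $\mg_Y(\mh)$ share a vertex, by Proposition~\ref{p:cluster}(2). By Propositions~\ref{p:modules} and~\ref{p:sheaves}, any two indecomposable rigid objects are reachable from each other. Hence all the subgraphs $\mg_X(\mh)$ lie in one connected component of $\mg(\mh)$. Every vertex belongs to one of them, so $\mg(\mh)$ is connected.\qed

\subsubsection*{Proof of Theorem~\ref{t:tilting}}
If $\mh$ has no nonzero projective objects, then $\mf(\mh)=\mh$. The basic tilting objects of $\mh$ and the basic cluster-tilting objects of $\mc(\mh)$ are then both the basic rigid objects of $\mh$ with $n$ indecomposable summands. So the tilting graph is $\mg(\mh)$, and Theorem~\ref{t:main} applies.\qed

\medskip
For the applications of Theorem~\ref{t:main} to cluster algebras and to $\tau$-tilting theory, see~\cite[Section 7]{FG}.

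\end{document}
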